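\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Geodesic flow, Birkhoff sections, and simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\un}{T^1}
\newcommand{\bord}{\partial}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\Cl}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

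\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
For the geodesic flow of every closed orientable hyperbolic $2$-orbifold, we classify the Birkhoff sections bounded by an arbitrary collection of periodic orbits with positive multiplicities: they correspond to the integral classes that are positive on the \emph{simple} closed geodesics. It follows that a collection has a multiple that bounds a Birkhoff section if and only if it satisfies one explicit inequality for each subsurface. This determines which collections have a positive linking number with some other collection. It also reduces the negativity of linking numbers on triangle orbifolds to the fact that these orbifolds have no simple closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:Intro}

Let $\Sigma$ be a closed oriented hyperbolic $2$-orbifold. The periodic orbits of the geodesic flow on the unit tangent bundle~$\un\Sigma$ are the lifts of the oriented closed geodesics of~$\Sigma$, and we use the same name for an orbit and for its projection. A \emph{collection} is a non-empty finite formal sum $\gamma=\sum m_i\gamma_i$ of distinct periodic orbits with positive multiplicities. A \emph{Birkhoff section bounded by}~$\gamma$ is a compact surface whose interior is transverse to the flow, which every orbit meets within a bounded time, and whose oriented boundary is~$-\gamma$ (the sign is that of Birkhoff's original examples). Such a surface turns the flow into a surface diffeomorphism, and it is the fiber of a fibration of the complement of~$\gamma$. This paper deals with

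\begin{ques}
\label{Q:Sections}
Which collections bound a Birkhoff section, and what are all the sections bounded by a given collection?
\end{ques}

The answer is known in two situations. The first is that of \emph{symmetric} collections, in which every geodesic comes with both orientations. Birkhoff~\cite{Birkhoff} constructed sections in this case, and Cossarini and Dehornoy~\cite{CD} classified them by the lattice points of a polytope. The second is that of the triangle orbifolds, that is, of spheres with three cone points. Answering a question of Ghys~\cite{Ghys}, Dehornoy proved that their geodesic flow is \emph{left-handed}, first for the types $(2,3,4g{+}2)$~\cite{Deh15} and then for all types~\cite{Deh17}. Any two collections then have a negative linking number, and every collection has a multiple that bounds a Birkhoff section. Both proofs go through estimates on templates. For related results, see \cite{FH,DR} on positively curved spheres and \cite{Deh26} on sections of genus one.

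For the flat torus, Question~\ref{Q:Sections} is completely solved in \cite[Section~3]{Deh15}, by means of a polygon attached to the collection. To our knowledge, nothing comparable was available for an arbitrary collection on a hyperbolic surface. There, left-handedness fails: the last section of~\cite{Deh15} exhibits collections with a positive linking number, observes that they seem to be rare, and asks

\begin{ques}[Dehornoy]
\label{Q:Positive}
Which collections of closed geodesics have a positive linking number?
\end{ques}

We show that both questions are governed by the simple closed geodesics. A Birkhoff section bounded by~$\gamma$ defines a class in~$H^1(\un\Sigma\setminus\gamma;\R)$. The classes whose boundary is~$-\gamma$ form an affine space~$\Cl_\gamma$ over~$H^1(\Sigma;\R)$, which is non-empty exactly when $\gamma$ is null-homologous.

\begin{theoA}
Assume that $\Sigma$ is a closed oriented hyperbolic $2$-orbifold and that $\gamma$ is a null-homologous collection. Then

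\noindent$(i)$ a class of~$\Cl_\gamma$ that is positive (resp.\ non-negative) on all simple closed geodesics is positive (resp.\ non-negative) on all closed geodesics;

\noindent$(ii)$ if the multiplicities of~$\gamma$ are integers, the isotopy classes of Birkhoff sections bounded by~$\gamma$ are in one-to-one correspondence with the integral classes of~$\Cl_\gamma$ that are positive on all simple closed geodesics.
\end{theoA}

The existence of a section can be read directly on~$\Sigma$. Let $w_\gamma$ be the \emph{winding function} of~$\gamma$: it is locally constant outside~$\gamma$, it increases by~$m_i$ when $\gamma_i$ is crossed from right to left, and its integral over~$\Sigma$ is zero. Call \emph{piece} a connected component of the complement of a non-empty union of disjoint simple closed geodesics, and orient its boundary so that the piece is on the left. At a point~$x$ where $\gamma$ crosses an oriented curve, write $\theta_x\in(0,\pi)$ for the angle between the two directions and $m_x$ for the multiplicity of the branch of~$\gamma$. We say that $\gamma$ is \emph{stable} if, for every piece~$S$,
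\begin{equation}
\label{Eq:Stable}
\int_S w_\gamma\,dA\;+\sum_{x\in\gamma\cap\bord S} m_x(\pi-\theta_x)\;>\;0 .
\end{equation}
The left-hand side does not depend on the hyperbolic metric; a combinatorial expression is given in Remark~\ref{R:Combinatorial}.

\begin{theoB}
Assume that $\Sigma$ is a closed oriented hyperbolic $2$-orbifold and that $\gamma$ is a null-homologous collection with integral multiplicities. Then the following are equivalent:

\noindent$(i)$ some multiple of~$\gamma$ bounds a Birkhoff section;

\noindent$(ii)$ $\gamma$ has a negative linking number with every null-homologous collection;

\noindent$(iii)$ $\gamma$ is stable.

\noindent Moreover, $\gamma$ has a positive linking number with some null-homologous collection if and only if the left-hand side of~\eqref{Eq:Stable} is negative for some piece.
\end{theoB}

Together with the formula for linking numbers in Proposition~\ref{P:Lk}, this answers Question~\ref{Q:Positive}. On a triangle orbifold there is no simple closed geodesic, hence no piece, and nothing is left to check. We thus recover the part of the theorem of~\cite{Deh15,Deh17} that concerns periodic orbits on closed orbifolds, with no template and no case distinction.

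\begin{coro}[Dehornoy]
\label{C:Triangle}
If $\Sigma$ is a hyperbolic sphere with three cone points, any two collections have a negative linking number, and every collection with integral multiplicities has a multiple that bounds a Birkhoff section.
\end{coro}

Theorem~B also accounts for the scarcity of positive linking numbers, since both members of such a pair have to be unstable.

\begin{coro}
\label{C:Rare}
If $\Sigma$ is a closed hyperbolic surface, the proportion of unstable geodesics among the null-homologous closed geodesics of length at most~$T$ decreases exponentially with~$T$.
\end{coro}

Here is the idea of the proof. By a theorem of Fried, Birkhoff sections correspond to the integral classes that are positive on all periodic orbits, so the task is to discard the non-simple ones. We first add a symmetric collection to~$\gamma$, with a weight chosen so that the class under study is non-negative and vanishes on some geodesic~$\delta$. We then resolve all double points of~$\delta$, as in Seifert's algorithm, and show that the class vanishes on each of the resulting circles. If one of them is essential, it yields the required simple geodesic. Otherwise they all bound discs. Where a clockwise disc touches a counterclockwise one, the Gauss--Bonnet formula forces the winding function to vanish. This prevents $\gamma$ from entering any of the discs, and a simple geodesic is then found in the complement of~$\gamma$.

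Several ingredients have antecedents. The formulas of Section~\ref{S:Formula} are hyperbolic versions of formulas of Viro~\cite{Viro} and Lanzat--Polyak~\cite{LP} for Arnold's invariant~$J^+$; a different expression for such linking numbers appears in~\cite{DaRi}. The monotonicity of linking under straightening (Lemma~\ref{L:Straight}) is the mechanism used by Angenent~\cite{Angenent} for curve shortening. Resolving crossings is a standard way to reach simple curves, see~\cite{CD,MGT}. The difficulty here is that, for a non-symmetric collection, the resolution produces contractible loops on which the class can have either sign; Section~\ref{S:Seifert} is devoted to it. Finally, the existence of Birkhoff sections bounded by well-equidistributed orbits, which underlies Corollary~\ref{C:Rare}, is in the spirit of~\cite{CDHR}.

Section~\ref{S:Basics} fixes the conventions and states Fried's theorem. In Section~\ref{S:Formula} we express the classes of~$\Cl_\gamma$ by a local formula, and Section~\ref{S:Seifert} contains the main argument. Theorems~A and~B and their corollaries are deduced in Section~\ref{S:Sections}. We end in Section~\ref{S:Questions} with an example and some questions.

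\section{Definitions and background}
\label{S:Basics}

Throughout the paper, $\Sigma$ is the quotient of~$\Hy^2$ by a cocompact discrete subgroup~$\Gamma$ of~$\mathrm{PSL}_2(\R)$. Homology has real coefficients unless otherwise stated.

\subsection{Geodesics, lines and pieces}

By \emph{geodesic} we mean an oriented closed geodesic of~$\Sigma$. Its oriented lifts to~$\Hy^2$ are its \emph{lines}. The geodesic opposite to~$\delta$ is denoted by~$\bar\delta$; it coincides with~$\delta$ when $\delta$ runs through a cone point of even order. Two lines \emph{cross} if they meet transversally. A geodesic is \emph{simple} if no two of its lines cross. It is then either an embedded circle or a segment joining two cone points of order~$2$, travelled back and forth.

Multiplicities in a collection~$\gamma$ are allowed to be positive real numbers. We write~$\Li$ for the locally finite family of the lines of~$\gamma$, each weighted by its multiplicity. The crossings between $\gamma$ and a closed curve~$c$ are always counted in~$\Hy^2$, between the lines of~$\Li$ and one period of a lift of~$c$. Their total weight is denoted by~$i(\gamma,c)$.

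A simple closed curve of~$\Sigma$ that avoids the cone points is \emph{essential} if it has infinite order in~$\Gamma$. Otherwise its lifts are Jordan curves, and it bounds a disc containing at most one cone point.

The boundary~$\bord S$ of a piece~$S$ is the collection of the geodesics that have $S$ on their left. It is null-homologous. For example, the complement of a non-separating simple geodesic $\sigma\ne\bar\sigma$ is a piece with boundary~$\sigma+\bar\sigma$.

\begin{lemma}
\label{L:Pieces}
Assume that $\sigma$ is a null-homologous collection with integral multiplicities, and that no two of its lines cross. Then $\sigma$ is a sum of boundaries of pieces.
\end{lemma}

\begin{proof}
Let $\tau$ be a simple geodesic. The boundaries of the components of~$\Sigma\setminus\tau$ add up to $\tau+\bar\tau$ if $\tau\neq\bar\tau$, and to~$\tau$ otherwise. After removing such terms, we may assume that $\sigma$ contains no geodesic together with its opposite. It is then the boundary of an integer-valued function~$u$ on~$\Sigma$, hence the sum of the boundaries of the sets~$\{u\ge k\}$. The components of those sets that have a non-empty boundary are pieces.
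\end{proof}

\subsection{Classes with a prescribed boundary}

We orient~$\un\Sigma$ by the base followed by the fiber. As the Euler number is non-zero, the projection identifies $H_1(\un\Sigma)$ with~$H_1(\Sigma)$, and likewise in cohomology. For a collection~$\gamma=\sum m_i\gamma_i$, let $\Cl_\gamma$ be the set of the classes in~$H^1(\un\Sigma\setminus\gamma)$ that take the value~$-m_i$ on the positive meridian of~$\gamma_i$ for every~$i$. These are the classes dual to the $2$-chains with boundary~$-\gamma$.

A class~$\eta$ of~$\Cl_\gamma$ can be evaluated on every geodesic~$\delta$. If $\delta$ is one of the~$\gamma_i$, we agree that $\eta(\delta)$ is the value on the lift of a nearby equidistant curve. This framing of~$\gamma_i$ is the one given by the stable foliation. For a null-homologous collection~$\delta$, the number $\eta(\delta)$ is independent of~$\eta$, and
\[
\lk(\gamma,\delta)=-\eta(\delta).
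\]
With the above convention, this makes sense even if $\gamma$ and $\delta$ share some orbits.

\subsection{Birkhoff sections}

Blowing up the orbits of~$\gamma$ gives a flow on a compact manifold whose boundary consists of invariant tori~\cite{Fried83}. The periodic orbits lying on these tori represent the framings just described. A Birkhoff section is, precisely, the image in~$\un\Sigma$ of a global cross-section of the blown-up flow. We shall use the following facts.

\begin{theo}[Fried \cite{Fried82,Fried83}; see also \cite{LMT}]
\label{T:Fried}
Let $\gamma$ be a collection.

\noindent$(i)$ There exist finitely many geodesics $\delta_1,\dots,\delta_r$ such that, in~$H_1(\un\Sigma\setminus\gamma)$, every geodesic is a non-trivial linear combination of $\delta_1,\dots,\delta_r$ with non-negative coefficients.

\noindent$(ii)$ An integral class of~$H^1(\un\Sigma\setminus\gamma)$ is dual to a global cross-section of the blown-up flow if and only if it is positive on every geodesic. The cross-section is then unique up to isotopy along the flow.
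\end{theo}

In~$(i)$, the geodesics~$\delta_j$ are given by the embedded cycles in the graph of a Markov partition of the blown-up flow.

\section{A local formula for linking numbers}
\label{S:Formula}

In this section $\gamma$ is a null-homologous collection and $w$ stands for~$w_\gamma$. We describe the classes of~$\Cl_\gamma$ by integrals along curves of~$\Sigma$ (\S\,\ref{SS:Potential}), compute them on boundaries of discs (\S\,\ref{SS:Discs}), and show that straightening a curve does not increase them (\S\,\ref{SS:Straight}).

\subsection{Potentials}
\label{SS:Potential}

On~$\Hy^2$ there is, up to an additive constant, a unique locally constant function on the complement of the lines of~$\Li$ that increases by the weight of a line when this line is crossed from right to left. It is $\Gamma$-invariant because $\gamma$ is null-homologous. Normalizing its mean value to zero gives~$w$.

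A \emph{potential} is a continuous $\Gamma$-invariant $1$-form~$\beta$ satisfying $d\beta=w\,dA$ in the sense of distributions. Since $w$ is bounded and has mean zero, the equation $\Delta u=w$ has a $C^1$ solution on~$\Sigma$, so potentials exist. Two of them differ by a closed form.

A path is \emph{generic} if it is piecewise smooth and immersed, turns by an angle in~$(-\pi,\pi)$ at each corner, is transverse to the lines of~$\Li$, and has its corners and endpoints outside these lines. Its curvature measure~$d\kappa$ is the geodesic curvature, counted positively for left turns, plus the turning angles at the corners. A generic closed curve lifts to~$\un\Sigma\setminus\gamma$ by its tangent vector, a corner being lifted to an arc of a fiber.

\begin{defi}
Given a potential~$\beta$, the \emph{action}~$A(c)$ of a generic path~$c$ is defined by
\[
2\pi A(c)=\sum_{x\in c\cap\Li} m_x(\pi-\theta_x)-\int_c w\,d\kappa+\int_c\beta .
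\]
\end{defi}

\begin{lemma}
\label{L:Action}
For every class~$\eta$ of~$\Cl_\gamma$, there is a potential such that $A(c)$ is the value of~$\eta$ on the lift of~$c$, for every generic closed curve~$c$.
\end{lemma}

\begin{proof}
Let $\omega$ be the connection form on~$\un\Hy^2$. Its integral along the lift of a path is the total curvature, and $d\omega=dA$. For a line~$\lambda$ of~$\Li$, let $\one_\lambda$ be the indicator function of the half-plane on its left. On the vertical surface above~$\lambda$, let $\vartheta_\lambda\in(0,2\pi)$ be the oriented angle from the direction of~$\lambda$. Consider the $\Gamma$-invariant current
\[
\xi=\frac1{2\pi}\Big(\sum_{\lambda\in\Li} m_\lambda(\pi-\vartheta_\lambda)\,d\one_\lambda-w\,\omega+\beta\Big).
\]
A crossing from right to left has $\vartheta_\lambda=\theta_x$. A crossing from left to right has $\vartheta_\lambda=2\pi-\theta_x$ and is counted negatively. Both contribute $m_\lambda(\pi-\theta_x)$, so that $A(c)$ is the integral of~$\xi$ along the lift of~$c$.

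We have $d(\beta-w\omega)=-\sum m_\lambda\,d\one_\lambda\wedge\omega$, and $\omega$ coincides with~$d\vartheta_\lambda$ above~$\lambda$. These terms cancel the differential of the sum, except along the orbits $\{\vartheta_\lambda=0\}$, where $\pi-\vartheta_\lambda$ jumps. Hence $\xi$ is closed outside~$\gamma$. A small negative meridian of~$\gamma_i$ crosses the vertical surface twice, each time contributing $m_i/2$ in the limit. So the class of~$\xi$ belongs to~$\Cl_\gamma$. Adding closed forms to~$\beta$, we obtain all of~$\Cl_\gamma$.
\end{proof}

From now on the class~$\eta$ and the potential~$\beta$ are related as in Lemma~\ref{L:Action}. For a geodesic~$\delta$, the curvature term vanishes and we get
\begin{equation}
\label{Eq:Geodesic}
2\pi\,\eta(\delta)=\sum_{x\in\gamma\cap\delta}m_x(\pi-\theta_x)+\int_\delta\beta .
\end{equation}
By passing to the limit along equidistant curves, this also holds if $\delta$ or $\bar\delta$ belongs to~$\gamma$; only transverse crossings are counted. Reversing a curve replaces $\theta_x$ by $\pi-\theta_x$ and changes the sign of the integrals, whence
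\begin{equation}
\label{Eq:Reverse}
A(c)+A(\bar c)=\tfrac12\,i(\gamma,c)\qquad\text{and}\qquad \eta(\delta)+\eta(\bar\delta)=\tfrac12\,i(\gamma,\delta).
\end{equation}
Applying Stokes' formula to the last term of~\eqref{Eq:Geodesic} yields

\begin{prop}
\label{P:Lk}
Assume that $\gamma,\gamma'$ are null-homologous collections. Then
\[
\lk(\gamma,\gamma')=-\frac1{2\pi}\Big(\sum_{x\in\gamma\cap\gamma'}m_xm'_x(\pi-\theta_x)+\int_\Sigma w_\gamma w_{\gamma'}\,dA\Big).
\]
In particular, the left-hand side of~\eqref{Eq:Stable} equals $-2\pi\,\lk(\gamma,\bord S)$.
\end{prop}

\subsection{Boundaries of discs}
\label{SS:Discs}

Let $c$ be a generic Jordan curve in~$\Hy^2$ and let $D$ be the closed disc that it bounds. A \emph{chord} of~$D$ is a component of~$\lambda\cap D$, with $\lambda$ in~$\Li$; it inherits the orientation and the weight of~$\lambda$. A chord cuts~$D$ into a left part and a right part. For a point~$z$ of~$D$ outside the lines, we write $L_D(z)$ (resp.\ $R_D(z)$) for the total weight of the chords whose left (resp.\ right) part contains~$z$.

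\begin{lemma}
\label{L:Disc}
In the above context, we have $A(c)=L_D(z)-w(z)$ if $c$ runs counterclockwise, and $A(c)=R_D(z)+w(z)$ if $c$ runs clockwise.
\end{lemma}

\begin{proof}
Suppose that $c$ runs counterclockwise. The functions $w$ and $L_D$ have the same jumps in~$D$, so $w=w_0+L_D$ for some constant~$w_0$. By Stokes' formula,
\[
2\pi A(c)=\sum_{x}m_x(\pi-\theta_x)+\int_D w\,dA-\int_c w\,d\kappa .
\]
By the Gauss--Bonnet formula, the constant~$w_0$ contributes $-2\pi w_0$ to the right-hand side. Now consider a chord with endpoints $x,y$ and left part~$P$. The boundary of~$P$ turns by $\theta_x$ at~$x$ and by $\theta_y$ at~$y$, so
\begin{equation}
\label{Eq:GB}
\theta_x+\theta_y+\int_{c\cap P}d\kappa=2\pi+\Area(P).
\end{equation}
The contribution of the chord is its weight times $(\pi-\theta_x)+(\pi-\theta_y)+\Area(P)-\int_{c\cap P}d\kappa$, which is zero. Hence $A(c)=-w_0=L_D(z)-w(z)$. The clockwise case follows from~\eqref{Eq:Reverse}, since $\frac12 i(\gamma,c)=L_D(z)+R_D(z)$.
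\end{proof}

\subsection{Straightening}
\label{SS:Straight}

Closed curves are not all more expensive than geodesics: by Lemma~\ref{L:Disc}, the action of a small circle is~$\pm w$. The next result says that this does not affect curves without loops in the universal cover.

\begin{lemma}
\label{L:Straight}
Assume that $c$ is a generic closed curve having an embedded lift~$\tilde c$ whose holonomy is a hyperbolic element~$g$ of~$\Gamma$. Let $\delta$ be the geodesic homotopic to~$c$, possibly travelled several times. Then $A(c)\ge\eta(\delta)$.
\end{lemma}

\begin{proof}
Let $r$ be the signed distance to the axis of~$g$, positive on the left. A small perturbation of~$c$ does not change~$A(c)$. So we may assume that $c$ is smooth, and that $r$ reaches its maximum on~$\tilde c$ at a point~$p$ lying neither on the axis nor on a line of~$\Li$. For a positive integer~$N$, set $q=g^Np$. Let $b$ be the arc of~$\tilde c$ from $p$ to~$q$, and let $s$ be the geodesic segment from $p$ to~$q$.

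Fix a generic number $r_0>\max(r(p),0)$. Let $e$ be the path that leaves~$q$ along the perpendicular to the axis until it reaches the level $r=r_0$, follows this level backwards, and returns to~$p$ along a perpendicular. By the choice of~$p$, both $b\cup e$ and $s\cup e$ are generic Jordan curves running counterclockwise. They bound discs $D_b$ and~$D_s$. The latter is convex, as it is cut out of the convex set $\{r\le r_0\}$ by three half-planes.

Choose a point~$z$ of~$e$ outside the lines. We claim that $L_{D_b}(z)\ge L_{D_s}(z)$. Indeed, a line~$\lambda$ has at most one chord in~$D_s$. Suppose that this chord exists and has $z$ in its left part. Then $z$ lies on the left of~$\lambda$, and $\lambda$ meets~$e$, because it meets~$s$ at most once. Follow~$e$ from~$z$ to a first point of~$\lambda$. We arrive there from the left, without having met~$\lambda$ before. So the chord of~$\lambda$ in~$D_b$ that ends at this point has $z$ in its left part. This proves the claim.

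By Lemma~\ref{L:Disc}, we deduce $A(b\cup e)\ge A(s\cup e)$. The terms coming from~$e$ cancel, and those coming from the corners at $p$ and~$q$ are bounded independently of~$N$. Hence
\[
N A(c)=A(b)\ge A(s)-O(1).
\]
Finally, $s$ does not meet the axis of~$g$, and, for every $\epsilon>0$, it is $\epsilon$-close to this axis in the $C^1$ sense outside two end portions of bounded length. By~\eqref{Eq:Geodesic}, this gives $A(s)=N\eta(\delta)+o(N)$. It remains to divide by~$N$.
\end{proof}

\section{Seifert circles}
\label{S:Seifert}

We come to the main step. It says that a non-negative class cannot vanish on a geodesic without vanishing on a simple one.

\begin{prop}
\label{P:Main}
Assume that $\gamma$ is a null-homologous collection and that $\eta$ is a class of~$\Cl_\gamma$ that is non-negative on all geodesics. Let $\delta$ be a collection with integral multiplicities satisfying $\eta(\delta)=0$. Then there exists a collection~$\sigma$ with integral multiplicities, no two lines of which cross, which is homologous to~$\delta$ and satisfies $\eta(\sigma)=0$.
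\end{prop}

Recall that collections are non-empty. The proof occupies the rest of the section.

\subsection{Resolving the double points}

Write $\delta=\delta_1+\dots+\delta_k$, repeating geodesics according to their multiplicities. We have $\eta(\delta_j)=0$ for every~$j$. Let $n$ be the largest order of a finite subgroup of~$\Gamma$. Choose $a>0$ such that, whenever two lines of $\gamma+\delta$ cross, their angle lies in $(2a,\pi-2a)$.

We replace each~$\delta_j$ by the equidistant curve on its left at a small distance~$\epsilon_j$, the numbers~$\epsilon_j$ being distinct. After a much smaller generic perturbation, we obtain smooth closed curves $d_1,\dots,d_k$, whose union~$d$ has the following properties.

\begin{itemize}
\item[(a)] Every lift of a curve~$d_j$ is embedded and $C^2$-close to a line of~$\delta_j$. Two such lifts, or a lift and a line of~$\Li$, are disjoint if the corresponding lines do not cross. Otherwise they meet once, at an angle in $(a,\pi-a)$.
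\item[(b)] The curve~$d$ avoids the cone points. Its multiple points are transverse double points, none of which lies on~$\gamma$.
\item[(c)] The total absolute curvature of~$d$ is smaller than~$a/n$.
\end{itemize}
By Lemma~\ref{L:Action}, we have $A(d_j)=\eta(\delta_j)=0$.

At each double point of~$d$, we reconnect the two strands in the other way that respects their orientations. This creates two corners at the double point. One strand turns left and has the other strand on its right; the other one turns right by the same angle. The resulting closed curves are the \emph{Seifert circles} of~$d$. They are generic, and they become simple and disjoint once their corners are rounded off.

\begin{lemma}
\label{L:Zero}
Every Seifert circle has action zero.
\end{lemma}

\begin{proof}
The contributions of the two corners at a double point cancel. So the actions of the Seifert circles add up to $\sum A(d_j)=0$, and it is enough to show that each of them is non-negative.

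Let $c$ be a Seifert circle. If it has no corner, it is one of the~$d_j$. Otherwise, just before each corner of~$c$, insert $N$ complete turns around the curve~$d_j$ along which $c$ arrives. The new closed curve~$c_N$ has the same action as~$c$, because $A(d_j)=0$. By~(a), a lift of~$c_N$ is a concatenation of long, almost geodesic arcs, and two consecutive arcs make an angle at least~$a$. For $N$ large, such a path is an embedded quasi-geodesic of~$\Hy^2$. Lemma~\ref{L:Straight} therefore bounds $A(c_N)$ from below by the value of~$\eta$ on a geodesic, which is non-negative.
\end{proof}

\subsection{When some circle is essential}

Suppose that at least one Seifert circle is essential. Let $\sigma$ be the sum of the geodesics homotopic to the essential circles. After rounding off the corners, the lifts of these circles are disjoint embedded paths. Hence no two lines of~$\sigma$ cross, and Lemmas~\ref{L:Straight} and~\ref{L:Zero} give $\eta(\sigma)\le0$, that is, $\eta(\sigma)=0$. The other circles have finite order in~$\Gamma$, so they are null-homologous, and $\sigma$ is homologous to~$\delta$. This proves Proposition~\ref{P:Main} in this case.

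\subsection{When no circle is essential}

Suppose now that all Seifert circles have finite order. Then $\delta$ is null-homologous. Each lift of a Seifert circle is a closed curve of~$\Hy^2$ that covers the circle at most $n$ times, and its action is zero by Lemma~\ref{L:Zero}.

The two strands through a lifted double point belong to distinct lifts. Indeed, after rounding, the gap between them lies on the right of one strand and on the left of the other, which is impossible for a single Jordan curve. Thus every lift is a Jordan curve, even with its corners. We call the closed disc that it bounds a \emph{Seifert disc}. Two Seifert discs are nested or have disjoint interiors. As they form finitely many orbits under~$\Gamma$, each is contained in a maximal one.

\begin{lemma}
\label{L:Empty}
No line of~$\Li$ meets a Seifert disc.
\end{lemma}

\begin{proof}
It suffices to consider a maximal disc~$D$. We assume that its boundary~$c$ runs counterclockwise; the other case is obtained by exchanging left and right and changing the sign of~$w$. Suppose that some line meets~$D$. Then $D$ has a chord, with endpoints $x,y$ and left part~$P$. In~\eqref{Eq:GB}, the angles $\theta_x$ and $\theta_y$ are smaller than $\pi-a$ by~(a), and the smooth part of the curvature contributes less than~$a$ by~(c). So $c$ has a corner~$z$ in~$P$ at which it turns left. By~(b), $z$ lies on no line of~$\Li$. Since $A(c)=0$, Lemma~\ref{L:Disc} gives
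\[
w(z)=L_D(z)>0 .
\]

Let $c'$ be the other lifted circle through~$z$, and let $D'$ be its disc. Near~$z$, the curve~$c$ lies on the left of~$c'$. If $c'$ ran counterclockwise, $D'$ would strictly contain~$D$, contrary to maximality. So $c'$ runs clockwise. Since $A(c')=0$, Lemma~\ref{L:Disc} now gives
\[
w(z)=-R_{D'}(z)\le0 ,
\]
a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{P:Main}]
By Lemma~\ref{L:Empty}, the curve~$d$ is disjoint from~$\gamma$ in~$\Sigma$. Let $U$ be a component of a regular neighbourhood of~$d$ that avoids~$\gamma$ and the cone points. Suppose that no boundary curve of~$U$ is essential. Then each of them bounds a disc with at most one cone point. Such a disc contains no curve of infinite order, so it does not contain~$U$. Thus $\Sigma\setminus U$ is the union of these discs. But then one of them contains a geodesic of~$\gamma$, which is impossible for the same reason.

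So some boundary curve of~$U$ is essential. It is simple and disjoint from~$\gamma$, hence it is homotopic to a simple geodesic~$\tau$ satisfying $i(\gamma,\tau)=0$. By~\eqref{Eq:Reverse}, the collection $\sigma=\tau+\bar\tau$ satisfies $\eta(\sigma)=0$. It is null-homologous, like~$\delta$.
\end{proof}

\section{Birkhoff sections and stability}
\label{S:Sections}

\subsection{From non-negative classes to arbitrary classes}

Periodic orbits are dense in~$\un\Sigma$. By compactness, there is a collection~$\rho$ that crosses every geodesic segment of length one. The winding function of the symmetric collection $\rho+\bar\rho$ vanishes. Let $\iota$ be the class of~$\Cl_{\rho+\bar\rho}$ associated with the zero potential. By~\eqref{Eq:Geodesic}, we have
\[
\iota(\delta)=\tfrac12\,i(\rho,\delta)>0
\]
for every geodesic~$\delta$. For $\eta$ in~$\Cl_\gamma$ and $t\ge0$, the class $\eta+t\iota$ belongs to $\Cl_{\gamma+t(\rho+\bar\rho)}$.

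Let $\delta_1,\dots,\delta_r$ be the geodesics given by Theorem~\ref{T:Fried}\,$(i)$ for the collection $\gamma+\rho+\bar\rho$, and set
\[
\mu(\eta)=\min_{1\le j\le r}\ \frac{\eta(\delta_j)}{\iota(\delta_j)} .
\]
Then $\mu(\eta)$ is also the minimum of $\eta(\delta)/\iota(\delta)$ over all geodesics~$\delta$. In other words, $\eta-\mu(\eta)\iota$ is non-negative on all geodesics and vanishes on some~$\delta_j$. When $\mu(\eta)\le0$, Proposition~\ref{P:Main} applies to this class.

\begin{proof}[Proof of Theorem~A]
Suppose that $\eta$ is not positive on all geodesics, so that $\mu(\eta)\le0$. By Proposition~\ref{P:Main}, the class $\eta-\mu(\eta)\iota$ vanishes on a simple geodesic~$\sigma$. Then $\eta(\sigma)=\mu(\eta)\iota(\sigma)$ is non-positive. If $\eta$ is negative on some geodesic, we have $\mu(\eta)<0$, and $\eta(\sigma)$ is negative. This proves~$(i)$. Point~$(ii)$ follows from~$(i)$ and Theorem~\ref{T:Fried}\,$(ii)$.
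\end{proof}

\begin{proof}[Proof of Theorem~B]
If a multiple of~$\gamma$ bounds a Birkhoff section, some class of~$\Cl_\gamma$ is positive on all geodesics, and $(ii)$ holds. By Proposition~\ref{P:Lk}, $(ii)$ implies~$(iii)$.

The function~$\mu$ is concave and piecewise affine on~$\Cl_\gamma$, and it is bounded from above by~\eqref{Eq:Reverse}. So it reaches a maximum~$\mu_0$, at some class~$\eta$. If $\mu_0>0$, then $\mu$ is positive at some rational point of~$\Cl_\gamma$. A multiple of this point is integral, and Theorem~\ref{T:Fried}\,$(ii)$ gives~$(i)$.

Suppose that $\mu_0\le0$. Let $J$ be the set of the indices~$j$ such that $\eta(\delta_j)=\mu_0\iota(\delta_j)$. No class~$h$ of~$H^1(\Sigma)$ is positive on all $\delta_j$ with $j\in J$, for otherwise $\mu(\eta+\epsilon h)$ would exceed~$\mu_0$ for small $\epsilon>0$. Therefore zero is a convex combination of the homology classes of these geodesics. As these classes are rational, there is a null-homologous collection with integral multiplicities on which $\eta-\mu_0\iota$ vanishes. By Proposition~\ref{P:Main} and Lemma~\ref{L:Pieces}, this non-negative class vanishes on the boundary of some piece~$S$. We obtain
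\[
\lk(\gamma,\bord S)=-\eta(\bord S)=-\mu_0\,\iota(\bord S)\ge0 ,
\]
so $\gamma$ is not stable. Thus $(iii)$ implies~$(i)$.

Finally, if $\gamma$ has a positive linking number with some null-homologous collection, every class of~$\Cl_\gamma$ is negative on some geodesic. Then $\mu_0<0$, and the above piece satisfies $\lk(\gamma,\bord S)>0$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Triangle}]
On a sphere with three cone points, every collection is null-homologous, and every simple closed curve has at most one cone point on one of its sides. So there is no simple geodesic, and every collection is stable. Theorem~A\,$(i)$ and Theorem~B apply.
\end{proof}

\subsection{The polytope of a collection}

Theorem~A can be put in the form that the classification takes on the flat torus. Let $\Pol_\gamma$ be the set of the classes of~$\Cl_\gamma$ that are non-negative on all simple geodesics.

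\begin{prop}
\label{P:Polytope}
Assume that $\gamma=\sum m_i\gamma_i$ is a stable collection with integral multiplicities.

\noindent$(i)$ The set~$\Pol_\gamma$ is a compact polytope with non-empty interior in~$\Cl_\gamma$. Each facet is defined by the vanishing on a simple geodesic.

\noindent$(ii)$ The Birkhoff sections bounded by~$\gamma$ correspond, up to isotopy, to the integral points in the interior of~$\Pol_\gamma$.

\noindent$(iii)$ The section associated with a class~$\eta$ has Euler characteristic $-\sum_i\eta(\gamma_i)$. If all multiplicities are~$1$, this number is $\lk(\gamma,\gamma)$, as computed by Proposition~\ref{P:Lk}.
\end{prop}

\begin{proof}
By Theorem~A, the set~$\Pol_\gamma$ is $\{\mu\ge0\}$, so it has finitely many faces. It is bounded by~\eqref{Eq:Reverse}. Since the concave function~$\mu$ has a positive maximum, the interior of~$\Pol_\gamma$ is $\{\mu>0\}$, and $(ii)$ follows. A class in the relative interior of a facet vanishes on a simple geodesic~$\sigma$. Evaluation on~$\sigma$ is an affine function that is positive in the interior of~$\Pol_\gamma$, so it defines this facet.

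For $(iii)$, the weak stable foliation induces on the section a foliation with no interior singularity. The two stable half-leaves of~$\gamma_i$ give $2\eta(\gamma_i)$ half-saddles on the boundary, each of index~$-1/2$, and there is no other singularity (compare~\cite{Fried83}).
\end{proof}

For a symmetric collection $\gamma=\rho'+\bar\rho'$, the space~$\Cl_\gamma$ is identified with~$H^1(\Sigma)$, and the inequalities read $|h(\sigma)|\le\frac12 i(\rho',\sigma)$. Up to the factor~$\frac12$, this is the dual ball of the intersection norm, as in~\cite{CD}.

\begin{remark}
\label{R:Combinatorial}
Suppose that the multiplicities are~$1$, that $\gamma$ avoids the cone points, and that $\gamma\cup\bord S$ has only transverse double points. For a double point~$v$ of~$\gamma$, let $w(v)$ be the mean of the four adjacent values of~$w$. For a point~$x$ of $\gamma\cap\bord S$, let $w_+(x)$ be the larger of the two adjacent values. Applying the Gauss--Bonnet formula to each component~$f$ of $S\setminus\gamma$ turns~\eqref{Eq:Stable} into
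\[
\sum_{f}w(f)\,\chi(f)\;<\;\sum_{v\in S}w(v)+\frac12\sum_{x\in\gamma\cap\bord S}w_+(x),
\]
where $\chi$ is the orbifold Euler characteristic. The normalization of~$w$ is the requirement that the two sides be equal when $S$ is replaced by~$\Sigma$.
\end{remark}

\begin{remark}
If every complete geodesic of~$\Sigma$ crosses~$\gamma$, then, by compactness, the sum in~\eqref{Eq:Stable} grows at least linearly with the length of~$\bord S$. The integral is bounded by $\int_\Sigma|w|\,dA$. So only finitely many pieces have to be tested.
\end{remark}

\subsection{Typical geodesics}

We identify a collection~$\gamma$ of total length~$\ell$ with the invariant probability measure~$\gamma/\ell$ that it carries.

\begin{lemma}
\label{L:Typical}
The Liouville measure has a weak neighbourhood in which every null-homologous collection is stable.
\end{lemma}

\begin{proof}
Let $(\gamma^{(k)})$ be a sequence of null-homologous collections, of lengths~$\ell_k$, that converges to the Liouville measure. The functions $u_k=w_{\gamma^{(k)}}/\ell_k$ have mean zero and bounded total variation. Up to sign, $du_k$ is the current of integration along $\gamma^{(k)}/\ell_k$. It tends weakly to zero, because the Liouville measure is invariant under reversal. By the compact embedding of~$BV$ into~$L^1$, the functions~$u_k$ tend to zero in~$L^1$. So the integral in~\eqref{Eq:Stable} is~$o(\ell_k)$, uniformly in~$S$.

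On the other hand, consider the segments whose length is half that of the shortest geodesic. They form a compact family modulo~$\Gamma$. So there is $\epsilon>0$ such that, for $k$ large, each of them is crossed at an angle smaller than~$\pi/2$ by lines of~$\gamma^{(k)}$ of total weight at least~$\epsilon\ell_k$. The sum in~\eqref{Eq:Stable} is then at least $\epsilon\ell_k\pi/2$ for every piece, and $\gamma^{(k)}$ is stable for $k$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Rare}]
Among the geodesics of length at most~$T$, the proportion of those lying outside a given neighbourhood of the Liouville measure is exponentially small~\cite{Kifer}. The proportion of the null-homologous ones is of order~$T^{-g}$, where $g$ is the genus~\cite{PS}. We conclude by Lemma~\ref{L:Typical}.
\end{proof}

\section{Further questions}
\label{S:Questions}

\subsection{Intersecting collections}

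The positively linked collections of~\cite{Deh15} have parallel projections, and it is asked there whether collections whose projections intersect and are not parallel always have a non-positive linking number. This is not so.

\begin{prop}
On a hyperbolic surface of genus~$5$, there exist two null-homologous collections whose projections intersect, have no common component, and whose linking number is~$+1/8$.
\end{prop}

\begin{proof}
Let $S,S'$ be two pieces of genus~$2$ with connected boundaries and disjoint closures. Let $\alpha$ be a geodesic that crosses~$\bord S'$ exactly twice. The winding function of~$\bord S$ is $\one_S-3/8$, and similarly for~$S'$. As $S$ and $S'$ have area~$6\pi$ and $\Sigma$ has area~$16\pi$, Proposition~\ref{P:Lk} gives $\lk(\bord S,\bord S')=9/8$. It also gives $\lk(\alpha+\bar\alpha,\bord S')=-1$. So the collections $\bord S+\alpha+\bar\alpha$ and $\bord S'$ are as required.
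\end{proof}

\subsection{Unstable collections}

For a stable collection with multiplicities~$1$ that bounds a Birkhoff section, Proposition~\ref{P:Polytope} gives the topology of the fiber. Our method says nothing on the topology of unstable collections. Inequality~\eqref{Eq:Stable} resembles slope stability for vector bundles, which suggests

\begin{ques}
Is an unstable collection associated with a canonical sequence of destabilizing pieces, and does this sequence determine its Seifert genus?
\end{ques}

\subsection{Other signs and other flows}

The positivity of the multiplicities is essential in Lemmas~\ref{L:Straight} and~\ref{L:Empty}, so Birkhoff sections whose boundary components have different signs are not covered by Theorem~A. In another direction, the notion of crossing makes sense for the orbits of any contact Anosov flow, since they can be seen as chords of a circle at infinity. Seifert circles, however, have no obvious counterpart there.

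\begin{ques}
For a contact Anosov flow, is a class with one-signed boundary dual to a Birkhoff section as soon as it is positive on the invariant measures whose orbits do not cross?
\end{ques}

\end{document}
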